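\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\wt}[1]{\langle #1\rangle}

\title{A short proof of the Schauder estimate for kinetic integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the interior Schauder estimate of Imbert and Silvestre for kinetic equations with an integral diffusion of order $2s$. It covers every $s\in(0,1)$ and their whole class of kernels. The polynomial expansion of a solution at a point is read directly from Duhamel's formula for the kernel frozen at that point. No earlier regularity theorem is used.
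\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{e:main}
 f_t+v\cdot\nabla_x f=\int_{\R^d}\big(f(t,x,v+w)-f(t,x,v)\big)\,K_z(\mathrm dw)+c(z),\qquad z=(t,x,v)\in\R^{1+2d}.
\end{equation}
Imbert and Silvestre \cite{IS} showed that its solutions gain $2s$ derivatives over the source $c$ in a scale of H\"older spaces $C^\beta_\ell$ adapted to the equation (see Definition~\ref{d:holder}). Our purpose is to derive their theorem from the Fourier transform and Taylor's formula alone.

We first recall the hypotheses. The kernels are measures, and they may be singular.

\begin{defn}[Elliptic kernels]\label{d:class}
Fix $s\in(0,1)$ and $0<\lambda<\Lambda$. The class $\K$ consists of the nonnegative Radon measures $K$ on $\R^d\setminus\{0\}$ with the following properties.
\begin{itemize}
\item \textsc{(Symmetry)} $K$ is invariant under $w\mapsto -w$.
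\item \textsc{(Upper bound)} For every $r>0$,
\begin{equation}\label{e:upper}
 \int_{B_r}|w|^2K(\mathrm dw)\le\Lambda r^{2-2s}.
\end{equation}
\item \textsc{(Coercivity)} For every $R>0$ and $\varphi\in C^2(B_R)$,
\begin{equation}\label{e:coercive}
 \int_{B_R}\int_{\{v+w\in B_R\}}|\varphi(v+w)-\varphi(v)|^2K(\mathrm dw)\dd v\ge\lambda\iint_{B_{R/2}\times B_{R/2}}\frac{|\varphi(v')-\varphi(v)|^2}{|v'-v|^{d+2s}}\dd v'\dd v .
\end{equation}
\end{itemize}
\end{defn}

We write $Q_r=(-r^{2s},0]\times B_{r^{1+2s}}\times B_r$ and $\Sigma=(-1,0]\times B_1\times\R^d$. The kinetic distance $d_\ell$ is recalled in Section~\ref{s:holder}.

\begin{ass}[H\"older dependence of the kernel]\label{a:holder}
For all $z_1,z_2\in Q_1$ and $r>0$,
\[ \int_{B_r}|w|^2\,|K_{z_1}-K_{z_2}|(\mathrm dw)\le A_0\,r^{2-2s}d_\ell(z_1,z_2)^\alpha. \]
\end{ass}

\begin{thm}[The Schauder estimate {\cite[Theorem 1.6]{IS}}]\label{t:main}
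Let $0<\gamma<\min(1,2s)$ and $\alpha=\frac{2s}{1+2s}\gamma$. Suppose that $K_z\in\K$ for all $z\in Q_1$ and that Assumption~\ref{a:holder} is satisfied. Let $f\in C^\gamma_\ell(\Sigma)$ be a solution of \eqref{e:main} in $Q_1$. If $2s+\alpha$ is not an integer, then
\begin{equation}\label{e:schauder}
 \|f\|_{C^{2s+\alpha}_\ell(Q_{1/2})}\le C\big(\|f\|_{C^\gamma_\ell(\Sigma)}+\|c\|_{C^\alpha_\ell(Q_1)}\big),
\end{equation}
with $C=C(d,s,\gamma,\lambda,\Lambda,A_0)$. If $2s+\alpha$ is an integer, the same is true once $d_\ell^{2s+\alpha}$ is replaced by $d_\ell^{2s+\alpha}(1+|\log d_\ell|)$ in the definition of the left hand side.
\end{thm}

\begin{remark}\label{r:solution}
As in \cite{IS}, solutions are classical. We only ask that $f$ be differentiable in $Q_1$ along the lines $\tau\mapsto(t+\tau,x+\tau v,v)$, that it be $C^{2s+\eps}$ in $v$ for some $\eps>0$, uniformly on compact subsets of $Q_1$, and that \eqref{e:main} hold at every point. Any function that is locally $C^{2s+\eps}_\ell$ has this regularity. The constant $C$ does not depend on $\eps$.
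\end{remark}

\begin{remark}\label{r:integer}
The condition $2s+\alpha\notin\mathbb N$ is not displayed in \cite[Theorem 1.6]{IS}, but it is a hypothesis of the Liouville theorem on which that proof rests. It is necessary. Suppose that $\beta=2s+\alpha\in\{1,2\}$ and $K=|w|^{-d-2s}\dd w$. Then
\[ f_n=\sum_{j=1}^n2^{-j\beta}\cos\Big(2^jv_1-\frac{\beta\pi}2\Big)\quad\text{solves \eqref{e:main} with}\quad c_n=C_{d,s}\sum_{j=1}^n2^{-j\alpha}\cos\Big(2^jv_1-\frac{\beta\pi}2\Big). \]
The right hand side of \eqref{e:schauder} stays bounded, because $\gamma<\beta$ and $\sum_j2^{-j\alpha}\min(2,2^j|w|)\le C_\alpha|w|^\alpha$. The left hand side is at least $n/2$, because $\partial_{v_1}^\beta f_n(0)=n$. Testing the same functions with exponents increasing to $\beta$ shows that $C$ has to depend on $\gamma$.
\end{remark}

\subsection{Earlier proofs and related estimates}

The proof in \cite{IS} is a blow-up argument in the manner of Serra \cite{Serra}. It needs a compactness theory for kernels and a Liouville theorem, and the latter is deduced from the De Giorgi type H\"older estimate of \cite{ISweak}. Loher \cite{Loher} later gave a constructive proof by Campanato's method. It combines Poincar\'e and Sobolev inequalities, hypoelliptic regularity estimates, and a Campanato characterization of the spaces $C^\beta_\ell$. Both papers also develop interpolation inequalities between these spaces, and show that the integral operators map $C_\ell^{2s+\alpha}$ to $C_\ell^\alpha$. None of these ingredients is needed here.

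The works closest in method are those of Hao, Wu and Zhang \cite{HWZ} and Marino \cite{Marino}, which also start from Duhamel's formula. They allow more general drifts and prove global estimates in $(x,v)$, in norms that are $L^\infty$ in time. The first treats stable-like kernels with $s>1/2$. The second treats stable operators with $1<2s+\alpha<2$.

Most of our devices are borrowed.
\begin{itemize}
\item Separating small and large jumps, as in Lemma~\ref{l:smoothing}, is a standard way to obtain gradient bounds for L\'evy processes \cite{SSW}. For stable kernels, weighted bounds like \eqref{e:G} appear in \cite{HMP,Marino}.
\item Proving a pointwise estimate by subtracting Taylor polynomials inside a potential is an idea found in Calder\'on and Zygmund \cite{CZ}, and in Han \cite{Han} for parabolic equations.
\item Freezing the coefficients at the point under study, so that the error in Duhamel's formula is of lower order, is done in \cite{HWZ}.
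\item The cut-off and the estimate \eqref{e:tail} for the tails follow \cite{IS}.
\end{itemize}
What lets these devices reach the full theorem is Lemma~\ref{l:taylor}. It gives the regularity in time of free solutions by using the equation twice, with an interpolation of weights in between. This works precisely when $\gamma<2s$.

\subsection{Extensions and remaining questions}

For $s<1/2$, the definition of $\K$ in \cite{IS} also includes the condition $\int_{B_r}(w\cdot e)_+^2K(\mathrm dw)\ge\lambda r^{2-2s}$ for $|e|=1$ and $r>0$. We do not need it. Moreover, coercivity enters only through the lower bound on the symbol in Lemma~\ref{l:symbol}, and that bound also follows from the condition just stated, since $1-\cos a\ge a^2/3$ for $|a|\le1$. So either hypothesis suffices, for every $s$. Elliptic Schauder estimates for such singular kernels can be found in \cite{FR}. We do not address two questions raised in \cite{IS}: viscosity solutions, and the range $\frac{2s}{1+2s}\gamma<\alpha\le\gamma$.

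\subsection{Organization of the article}

Section~\ref{s:holder} recalls the H\"older spaces, and Section~\ref{s:integral} contains two elementary lemmas on integral operators. In Section~\ref{s:constant} we prove an estimate at one point for a constant kernel. Theorem~\ref{t:main} is deduced from it in Section~\ref{s:local}.

Throughout, $\beta=2s+\alpha$. The constants implied by $\lesssim$ and $O(\cdot)$ depend on $d,s,\gamma,\lambda,\Lambda,A_0$, and on any auxiliary exponent or order of differentiation involved.

\section{Kinetic H\"older spaces}\label{s:holder}

We need only the definitions from \cite{IS} and two immediate inequalities. The Galilean product is $z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v)$, so that
\begin{equation}\label{e:quotient}
 z_0^{-1}\circ z=\big(t-t_0,\;x-x_0-(t-t_0)v_0,\;v-v_0\big).
\end{equation}
The dilations are $S_\rho z=(\rho^{2s}t,\rho^{1+2s}x,\rho v)$, and $\|z\|=\max(|t|^{\frac1{2s}},|x|^{\frac1{1+2s}},|v|)$ satisfies $\|S_\rho z\|=\rho\|z\|$. The kinetic distance is
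\[ d_\ell(z,z_0)=\min_{w\in\R^d}\max\Big(|t-t_0|^{\frac1{2s}},\,|x-x_0-(t-t_0)w|^{\frac1{1+2s}},\,|v-w|,\,|v_0-w|\Big). \]
Choosing $w=v_0$, and noting that the optimal $w$ satisfies $|w-v_0|\le d_\ell(z,z_0)$, we get
\begin{equation}\label{e:dist}
 d_\ell(z,z_0)\le\|z_0^{-1}\circ z\|\le2d_\ell(z,z_0).
\end{equation}
We also read from \eqref{e:quotient} that
\begin{equation}\label{e:euclid}
 \min(1,|z-z_0|)\le4\|z_0^{-1}\circ z\|^a\qquad\text{if }|v_0|\le1\text{ and }0<a\le\min(1,2s).
\end{equation}
Both $a=\alpha$ and $a=\beta/3$ are allowed here.

\begin{defn}[H\"older spaces]\label{d:holder}
The kinetic degree of a polynomial is computed by giving $t$, $x_i$, $v_i$ the weights $2s$, $1+2s$, $1$. For $b>0$, the seminorm $[f]_{C^b_\ell(E)}$ is the least $C$ with the following property: for each $z_0\in E$, some polynomial $p$ of kinetic degree less than $b$ satisfies $|f(z)-p(z)|\le Cd_\ell(z,z_0)^b$ for all $z\in E$. We set $\|f\|_{C^b_\ell(E)}=\sup_E|f|+[f]_{C^b_\ell(E)}$.
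\end{defn}

For $b=\alpha$ and $b=\gamma$, the polynomial is the constant $f(z_0)$.

\section{Integral operators}\label{s:integral}

In this section we bound the integral operators pointwise and we estimate their symbols. Let
\[ \Delta_wu(z)=u(t,x,v+w)-u(z),\qquad\Delta^2_wu=\Delta_wu+\Delta_{-w}u,\qquad\LL_Ku=\frac12\int\Delta_w^2u\;K(\mathrm dw), \]
and let $Tu(z)=\frac{\mathrm d}{\mathrm d\tau}u(t+\tau,x+\tau v,v)|_{\tau=0}$. By symmetry of the kernels, \eqref{e:main} reads $Tf=\LL_{K_z}f+c$. For a fixed $K$, both $T$ and $\LL_K$ commute with the translations $u\mapsto u(z_0\circ\cdot)$.

\subsection{Pointwise bounds}

Suppose that a measure $K\ge0$ satisfies \eqref{e:upper} with a constant $A$ in place of $\Lambda$. Then $K(B_{2r}\setminus B_r)\le4Ar^{-2s}$. Summing over dyadic rings gives, for $0\le a<2s<b$,
\begin{equation}\label{e:moments}
 \int_{|w|<r}|w|^bK(\mathrm dw)\lesssim Ar^{b-2s},\qquad\int_{|w|\ge r}|w|^aK(\mathrm dw)\lesssim Ar^{a-2s}.
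\end{equation}
Given an exponent $\kappa$ with $2s<\kappa<\min(2,\beta)$, we measure regularity in $v$ by
\[ Nu(z)=\sup_{w\ne0}\frac{|\Delta^2_wu(z)|+|\Delta_wu(z)|^2}{|w|^\kappa}. \]

\begin{lemma}[Regularity in $v$]\label{l:N}
Let $|u|\le1$ and $|\chi|\le1$.
\begin{itemize}
\item[(i)] If $K$ is a symmetric signed measure and $|K|$ satisfies \eqref{e:upper} with constant $A$, then $|\LL_Ku|\lesssim A(1+Nu)$.
\item[(ii)] $N(\chi u)\lesssim N\chi+Nu$.
\item[(iii)] If $|u(t,x,v+w)-q(w)|\le(|w|/\rho)^\kappa$ for $|w|\le\rho$, where $q$ is a polynomial of degree at most $2$, then $Nu(t,x,v)\lesssim\rho^{-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e:moments} with $r=1$. For (ii), use $|\Delta_w(\chi u)|\le|\Delta_w\chi|+|\Delta_wu|$ and
\[ \Delta_w^2(\chi u)=\chi\Delta_w^2u+u\Delta^2_w\chi+\Delta_w\chi\,\Delta_wu+\Delta_{-w}\chi\,\Delta_{-w}u. \]
In (iii) we may take $\rho=1$ by scaling. Then $|q|\le2$ in $B_1$, so the coefficients of $q$ are bounded, and $q(0)=u(z)$. Hence $\Delta_wu(z)=\nabla q(0)\cdot w+O(|w|^\kappa)$ for $|w|\le1$, which bounds the quotient for those $w$. For $|w|>1$ we use $|u|\le1$.
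\end{proof}

\subsection{The symbol}

We have $\LL_Ke^{i\eta\cdot v}=-\psi(\eta)e^{i\eta\cdot v}$, where $\psi$ is the continuous function
\[ \psi(\eta)=\int(1-\cos(\eta\cdot w))\,K(\mathrm dw). \]

\begin{lemma}[Size of the symbol]\label{l:symbol}
If $K\in\K$, then $|\eta|^{2s}\lesssim\psi(\eta)\lesssim|\eta|^{2s}$. Consequently,
\begin{equation}\label{e:hypo}
 \int_0^1\psi(\eta+\tau\xi)\dd\tau\gtrsim|(\xi,\eta)|^{2s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=1/|\eta|$. The upper bound follows from \eqref{e:moments} with $r=R$, $a=0$, $b=2$. For the lower bound, add the inequalities \eqref{e:coercive} for $\cos(\eta\cdot v)$ and $\sin(\eta\cdot v)$, which amounts to taking $\varphi=e^{i\eta\cdot v}$. The left hand side is at most $2|B_R|\psi(\eta)$. By rotation and scaling, the right hand side equals $C_{d,s}\lambda R^{d-2s}$ with $C_{d,s}>0$. Finally, $\int_0^1|\eta+\tau\xi|^{2s}\dd\tau$ is continuous, homogeneous of degree $2s$, and positive for $(\xi,\eta)\neq0$. This gives \eqref{e:hypo}.
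\end{proof}

\section{Equations with a constant kernel}\label{s:constant}

Here we fix $K\in\K$ and write $\LL=\LL_K$. We solve $Tu-\LL u=g$ by the Fourier transform, expand the free solutions, and integrate their expansions. We write $y=(x,v)$, $S_\rho y=(\rho^{1+2s}x,\rho v)$ and $\wt y=1+|y|$, so that $\wt{y+y'}\le\wt y\wt{y'}$. The variables dual to $(x,v)$ are $(\xi,\eta)$.

\subsection{The fundamental solution}

For $t>0$, define $G_t$ and $P_t$ by
\[ \widehat{G_t}(\xi,\eta)=\exp\Big(-\int_0^t\psi(\eta+\tau\xi)\dd\tau\Big),\qquad P_t\phi=G_t*\big[(x,v)\mapsto\phi(x-tv,v)\big]. \]
The rescaled kernel $K^\rho(E)=\rho^{2s}K(\rho E)$ belongs to $\K$ and has symbol $\rho^{2s}\psi(\cdot/\rho)$. Let $G^\rho_t$ and $P_t^\rho$ correspond to $K^\rho$. A change of variables gives
\begin{equation}\label{e:scaling}
 \widehat{G_{\rho^{2s}t}}(\xi,\eta)=\widehat{G^\rho_t}(\rho^{1+2s}\xi,\rho\eta),\qquad(P_{\rho^{2s}t}\phi)(S_\rho y)=P_t^\rho[\phi(S_\rho\,\cdot)](y).
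\end{equation}

\begin{lemma}[Smoothing in $x$ and $v$]\label{l:smoothing}
The function $G_t$ is integrable, and $P_t1=1$. If $|\phi|\le\wt y^\alpha$, then
\[ |P_t\phi|\lesssim\wt y^\alpha\quad\text{for }0<t\le3,\qquad|D_y^jP_t\phi|\lesssim\wt y^\alpha\quad\text{for }1\le t\le3\text{ and }j\ge1. \]
\end{lemma}

\begin{proof}
We have $\widehat{G_t}(0)=1$ and $|\phi(x-tv,v)|\lesssim\wt y^\alpha$. So it is enough to prove
\begin{equation}\label{e:G}
 \int\wt y^\alpha|D^jG_t(y)|\dd y\lesssim1
\end{equation}
for $j=0$, $t\le3$, and for $j\ge1$, $1\le t\le3$. By \eqref{e:scaling}, we only need the case $t=1$.

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the contribution of $|w|<1$, and let $\Psi_i(\xi,\eta)=\int_0^1\psi_i(\eta+\tau\xi)\dd\tau$.

By \eqref{e:upper}, $\psi_0$ is smooth and each of its partial derivatives of order at least one is bounded by $\Lambda(1+|\eta|)$. By \eqref{e:moments}, $\psi_1\lesssim1$, so \eqref{e:hypo} gives $1+\Psi_0\gtrsim|(\xi,\eta)|^{2s}$. Therefore $e^{-\Psi_0}$ is a Schwartz function, with seminorms bounded uniformly in $K$. The same is then true of its inverse Fourier transform $\Gamma$.

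Let $m$ be the image of the finite measure $\mathrm d\tau\,K(\mathrm dw)$ on $[0,1]\times\{|w|\ge1\}$ under the map $(\tau,w)\mapsto(\tau w,w)$. By symmetry, $\Psi_1=\hat m(0)-\hat m$. Thus $e^{-\Psi_1}$ is the Fourier transform of the measure $\mu=e^{-\hat m(0)}\sum_{n\ge0}m^{*n}/n!$. Since the weight is submultiplicative and $\alpha<2s$, \eqref{e:moments} gives
\[ \int\wt y^\alpha\dd\mu\le\exp\Big(\int\wt y^\alpha\dd m\Big)\lesssim1. \]
Now $D^jG_1=(D^j\Gamma)*\mu$, and \eqref{e:G} follows.
\end{proof}

\begin{lemma}[Duhamel's formula]\label{l:duhamel}
Let $t_1\ge0$, and let $u$ be continuous and compactly supported in $[-2,t_1]\times\R^{2d}$, with $u(-2,\cdot)=0$. Suppose that $Tu$ exists everywhere, and that $Tu$ and $Nu$ are bounded. Then $g=Tu-\LL u$ is bounded in $L^1_y\cap L_y^\infty$ uniformly in $t$, and at every point
\[ u(t,\cdot)=\int_{-2}^tP_{t-\sigma}\big[g(\sigma,\cdot)\big]\dd\sigma. \]
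\end{lemma}

\begin{proof}
The function $\Delta_w^2u(t,\cdot)$ is bounded by a multiple of $\min(1,|w|^\kappa)$, and the measure of its support is bounded independently of $t$ and $w$. By \eqref{e:moments} and Fubini's theorem, $\LL u(t,\cdot)$ is bounded in $L^1\cap L^\infty$ and its Fourier transform is $-\psi(\eta)\hat u$. The claim about $g$ follows.

The function $u(t,x+tv,v)$ is Lipschitz in $t$, with derivative $(Tu)(t,x+tv,v)$. Its Fourier transform $U=\hat u(t,\xi,\eta-t\xi)$ is therefore Lipschitz in $t$ and solves
\[ \partial_tU+\psi(\eta-t\xi)U=\hat g(t,\xi,\eta-t\xi),\qquad U|_{t=-2}=0. \]
We solve this ordinary differential equation and replace $\eta$ by $\eta+t\xi$. The result is
\[ \hat u(t,\xi,\eta)=\int_{-2}^t\widehat{G_{t-\sigma}}(\xi,\eta)\,\hat g\big(\sigma,\xi,\eta+(t-\sigma)\xi\big)\dd\sigma. \]
This is the Fourier transform of the stated identity, both sides of which are continuous and integrable in $y$.
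\end{proof}

\subsection{Expansion of free solutions}

Let $k\in\{0,1,2\}$ be the largest integer strictly less than $\beta$. Since $\alpha+\frac\alpha{2s}=\gamma<\min(1,2s)$, we can fix $\theta\in(0,1)$ such that
\[ 2s\theta>\alpha\qquad\text{and}\qquad\alpha+\theta<2s. \]
Set
\[ \beta_-=\max(2s,k),\qquad\beta_+=\min(2s+2s\theta,\;2s+1,\;k+1). \]
Then $\beta_-<\beta\le\beta_+$, and $\beta=\beta_+$ only if $\beta$ is an integer. Let $\mathcal P$ be the space of polynomials $at+q(v)$ with $a\in\R$ and $\deg q\le k$. Their kinetic degree is at most $\beta_-$.

\begin{lemma}[Taylor expansion]\label{l:taylor}
Let $\phi$ be the sum of an integrable function and a constant, with $|\phi|\le\wt y^\alpha$. Let $h(t,\cdot)=P_{t+2}\phi$. Then the polynomial
\[ p=t\,\partial_th(0)+\sum_{|j|\le k}\frac{\partial_v^jh(0)}{j!}v^j\in\mathcal P \]
has coefficients $O(1)$, and $|h(z)-p(z)|\lesssim\|z\|^{\beta_+}$ for $\|z\|\le1$.
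\end{lemma}

\begin{proof}
If $\phi$ is integrable, Fourier inversion gives
\[ P_t\phi(x,v)=(2\pi)^{-2d}\iint\exp\Big(i\xi\cdot x+i(\eta-t\xi)\cdot v-\int_0^t\psi(\eta-\tau\xi)\dd\tau\Big)\hat\phi(\xi,\eta)\dd\xi\dd\eta. \]
The operator $T-\LL$ annihilates each of these exponentials, and also constants. For $t\ge1$, Lemma~\ref{l:symbol} allows us to differentiate under the integral sign. Hence, for $|t|\le1$, the function $h$ and all its $y$-derivatives are $C^1$ in $t$, and
\[ \partial_th=\mathcal Ah,\qquad\text{where }\mathcal A=\LL-v\cdot\nabla_x. \]

Say that a family of smooth functions $\varphi(y)$ is \emph{bounded in $X_a$} if $|D^j\varphi|\lesssim\wt y^a$ for each $j\ge0$. When $0\le a<2s$, this implies $|\Delta_w^2D^j\varphi|\lesssim\wt y^a\min(|w|^2,|w|^a)$. By \eqref{e:moments}, $\LL\varphi$ is then bounded in $X_a$. Thus
\begin{equation}\label{e:A}
 \varphi\text{ bounded in }X_a,\quad0\le a<2s\qquad\Longrightarrow\qquad\mathcal A\varphi\text{ bounded in }X_{a+1}.
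\end{equation}

Let $|t|\le1$. By Lemma~\ref{l:smoothing}, $h(t,\cdot)$ is bounded in $X_\alpha$. By \eqref{e:A}, $\partial_th(t,\cdot)$ is bounded in $X_{\alpha+1}$. These two facts bound the coefficients of $p$. They also give
\[ |D_y^jh(t,y)-D_y^jh(0,y)|\lesssim\wt y^\alpha\min(1,|t|\wt y)\le|t|^\theta\wt y^{\alpha+\theta}. \]
Since $\alpha+\theta<2s$, we can apply \eqref{e:A} again, now to $|t|^{-\theta}(h(t,\cdot)-h(0,\cdot))$. We obtain
\[ |\partial_th(t,y)-\partial_th(0,y)|\lesssim|t|^\theta\qquad\text{for }|y|\le2. \]
Therefore, for $\|z\|\le1$,
\[ h(t,y)=h(0,y)+t\,\partial_th(0,y)+O(|t|^{1+\theta})=p(z)+O\big(|x|+|v|^{k+1}+|t||y|+|t|^{1+\theta}\big). \]
Each of the error terms is $O(\|z\|^{\beta_+})$.
\end{proof}

\subsection{The estimate at one point}

Let $\omega(r)=r^\beta$ if $\beta$ is not an integer, and $\omega(r)=r^\beta(1+|\log r|)$ if it is.

\begin{prop}[Pointwise Schauder estimate]\label{p:point}
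Let $u$ and $g$ be as in Lemma~\ref{l:duhamel}. Suppose that $|g(z)-g(0)|\le H\|z\|^\alpha$ in $[-2,t_1]\times\R^{2d}$. Then there is $p\in\mathcal P$ such that $|u(z)-p(z)|\lesssim H\omega(\|z\|)$ in the same set.
\end{prop}

\begin{proof}
We may assume $H=1$. For $t>\sigma$, let $h_\sigma(t,\cdot)=P_{t-\sigma}[g(\sigma,\cdot)-g(0)]$. Duhamel's formula becomes
\[ u(z)=(t+2)g(0)+\int_{-2}^th_\sigma(z)\dd\sigma. \]
Whenever $|\sigma|\le2\rho^{2s}$, the scaling \eqref{e:scaling} and the hypothesis on $g$ give
\begin{equation}\label{e:hscaled}
 h_\sigma(S_\rho z)=\rho^\alpha P^\rho_{t-\sigma\rho^{-2s}}\phi\,(y),\qquad\text{where}\quad\phi(y)=\frac{g(\sigma,S_\rho y)-g(0)}{\rho^\alpha}=O(\wt y^\alpha).
\end{equation}

For $\sigma\in[-2,0)$, define $\rho\in(0,1]$ by $\sigma=-2\rho^{2s}$. We apply Lemma~\ref{l:taylor} to \eqref{e:hscaled} and scale back. This yields $p_\sigma\in\mathcal P$ such that
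\begin{align}
 |h_\sigma(z)-p_\sigma(z)|&\lesssim\rho^\alpha(\|z\|/\rho)^{\beta_+}&&\text{if }\|z\|\le\rho,\label{e:far}\\
 |p_\sigma(z)|&\lesssim\rho^\alpha(\|z\|/\rho)^{\beta_-}&&\text{if }\|z\|\ge\rho.\label{e:poly}
\end{align}
The coefficients of $p_\sigma$ are given by derivatives of $h_\sigma$ at the origin. They are measurable in $\sigma$ and of size $O(\rho^{\alpha-\beta_-})$. Since $|\mathrm d\sigma|=4s\rho^{2s-1}\dd\rho$ and $\beta_-<\beta$, they are integrable, and we can define
\[ p=(t+2)g(0)+\int_{-2}^0p_\sigma\dd\sigma\in\mathcal P. \]

Fix $z\neq0$, and let $r=\|z\|$, $\bar r=\min(r,1)$ and $\bar\sigma=-2\bar r^{2s}$. Then $\bar\sigma\le t$, and
\[ u(z)-p(z)=\int_{-2}^{\bar\sigma}(h_\sigma-p_\sigma)(z)\dd\sigma-\int_{\bar\sigma}^0p_\sigma(z)\dd\sigma+\int_{\bar\sigma}^th_\sigma(z)\dd\sigma. \]
We use \eqref{e:far} in the first integral and \eqref{e:poly} in the second. In the third we have $|\sigma|\le2r^{2s}$ and $t-\sigma\le3r^{2s}$, so \eqref{e:hscaled} with $\rho=r$ and Lemma~\ref{l:smoothing} give $|h_\sigma(z)|\lesssim r^\alpha$. Altogether,
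\[ |u(z)-p(z)|\lesssim r^{\beta_+}\int_{\bar r}^1\rho^{\beta-\beta_+}\frac{\mathrm d\rho}\rho+r^{\beta_-}\int_0^{\bar r}\rho^{\beta-\beta_-}\frac{\mathrm d\rho}\rho+r^\beta\lesssim\omega(r). \]
The case $z=0$ follows by continuity.
\end{proof}

\section{Localization argument}\label{s:local}

We return to \eqref{e:main}, under the hypotheses of Theorem~\ref{t:main}. We cut off the solution, freeze the kernel at a point, and apply Proposition~\ref{p:point} there. The error involves only $Nf$, which is of lower order.

By linearity, we assume that $\|f\|_{C^\gamma_\ell(\Sigma)}+\|c\|_{C^\alpha_\ell(Q_1)}\le1$. For $0<r<1$, let
\[ \Omega_r=(-r,0]\times B_r\times B_r,\qquad M(r)=1+\sup_{\Omega_r}Nf. \]

\begin{prop}[Expansion for variable kernels]\label{p:variable}
Let $0<r<r+4\delta<1$, and suppose that $M=M(r+4\delta)$ is finite. For each $z_0\in\Omega_r$ there is $p\in\mathcal P$ such that
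\[ |f(z)-p(z)|\lesssim\delta^{-3}M\,\omega(\|z_0^{-1}\circ z\|)\qquad\text{for all }z\in\Sigma. \]
\end{prop}

\begin{proof}
We work in the half space $\{t\le0\}$ and write $\varrho=\|z_0^{-1}\circ z\|$. Take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ in $\Omega_{r+2\delta}$ and to $0$ outside $\Omega_{r+3\delta}$, with $|D^j\chi|\lesssim\delta^{-j}$. Let $u=\chi f$, extended by zero, and let $g=Tu-\LL_{K_{z_0}}u$. We claim that
\begin{equation}\label{e:claim}
 |g(z)-g(z_0)|\lesssim\delta^{-3}M\varrho^\alpha.
\end{equation}

\medskip\noindent\textsc{Step 1: the claim for $z\notin\Omega_{r+\delta}$.}
Lemma~\ref{l:N}(iii) gives $N\chi\lesssim\delta^{-2}$ everywhere. With $q=0$, it also gives $Nu\lesssim\delta^{-2}$ outside $\Omega_{r+4\delta}$. Inside that set, Lemma~\ref{l:N}(ii) gives $Nu\lesssim\delta^{-2}M$. Since $Tu=\chi(\LL_{K_z}f+c)+fT\chi$, Lemma~\ref{l:N}(i) shows that
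\begin{equation}\label{e:bounded}
 Nu+|Tu|+|g|\lesssim\delta^{-2}M\qquad\text{everywhere}.
\end{equation}
If $z\notin\Omega_{r+\delta}$, then $|z-z_0|\ge\delta$, so $\delta\le4\varrho^\alpha$ by \eqref{e:euclid}. Thus \eqref{e:bounded} implies \eqref{e:claim}.

\medskip\noindent\textsc{Step 2: the claim for $z\in\Omega_{r+\delta}$.}
Let $F=(1-\chi)f$ and $z^w=(t,x,v+w)$. Since $F(z^w)=0$ for $|w|<\delta$, the equation gives
\begin{equation}\label{e:g}
 g(z)=c(z)+\LL_{K_z-K_{z_0}}f(z)+\int_{|w|\ge\delta}F(z^w)\,K_{z_0}(\mathrm dw).
\end{equation}
We have $|c(z)-c(z_0)|\le\varrho^\alpha$. The second term vanishes at $z_0$, and it is $O(M\varrho^\alpha)$ by Assumption~\ref{a:holder} and Lemma~\ref{l:N}(i).

For the third term, \eqref{e:quotient} gives $(z_0^w)^{-1}\circ z^w=z_0^{-1}\circ z-(0,(t-t_0)w,0)$. Since $\varrho\lesssim1$ and $\alpha=\frac{2s}{1+2s}\gamma$, we get
\begin{equation}\label{e:tail}
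 |f(z^w)-f(z_0^w)|\le\big(\varrho^{1+2s}+\varrho^{2s}|w|\big)^{\frac\gamma{1+2s}}\lesssim\varrho^\alpha(1+|w|)^\gamma.
\end{equation}
Also $|\chi(z^w)-\chi(z_0^w)|\lesssim\delta^{-1}\varrho^\alpha$, by \eqref{e:euclid}. So the values of the integral in \eqref{e:g} at $z$ and at $z_0$ differ by at most a constant times
\[ \delta^{-1}\varrho^\alpha\int_{|w|\ge\delta}(1+|w|)^\gamma K_{z_0}(\mathrm dw)\lesssim\delta^{-1-2s}\varrho^\alpha. \]
Here we used \eqref{e:moments} and $\gamma<2s$. This proves \eqref{e:claim}.

\medskip\noindent\textsc{Step 3: conclusion.}
By \eqref{e:claim} and \eqref{e:bounded}, Proposition~\ref{p:point} applies to $u(z_0\circ\cdot)$, with $K=K_{z_0}$ and $t_1=-t_0$. The space $\mathcal P$ is invariant under left translations, so we obtain $p\in\mathcal P$ with $|u-p|\lesssim\delta^{-3}M\omega(\varrho)$. Finally, $f=u$ in $\Omega_{r+\delta}$. In the rest of $\Sigma$ we have $|f-u|\le1\lesssim\delta^{-3}\varrho^\beta$, by \eqref{e:euclid} with $a=\beta/3$.
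\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $r_0=\max(2^{-1},2^{-2s})$, so that $Q_{1/2}\subset\Omega_{r_0}$, and let $r_1=(1+r_0)/2$. By Proposition~\ref{p:variable} and \eqref{e:dist}, it is enough to show that
\begin{equation}\label{e:goal}
 M\Big(\frac{r_0+r_1}2\Big)\lesssim1
\end{equation}
for some $\kappa\in(2s,\min(2,\beta))$ that depends only on $s$ and $\gamma$.

Suppose first that $\beta$ is not an integer. If $\kappa$ is close enough to $2s$, then $M(r)$ is finite for all $r<1$, by Remark~\ref{r:solution} and Lemma~\ref{l:N}(iii). Proposition~\ref{p:variable} then gives expansions of $f$ of order $\beta$, uniformly in each $\Omega_r$. By Lemma~\ref{l:N}(iii) again, $M(r)$ is finite for every $\kappa\in(2s,\min(2,\beta))$. From now on, $\kappa$ is the midpoint of this interval.

For $z_0\in\Omega_r$, we restrict the estimate of Proposition~\ref{p:variable} to the points $(t_0,x_0,v_0+w)$. This gives a polynomial $q$ of degree at most $2$ with
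\[ |f(t_0,x_0,v_0+w)-q(w)|\le H|w|^\beta,\qquad H=C\delta^{-3}M(r+4\delta)\ge1. \]
Since $\kappa<\beta$, Lemma~\ref{l:N}(iii) applies with $\rho=H^{-1/\beta}$. It yields
\begin{equation}\label{e:sublinear}
 M(r)\lesssim\big(\delta^{-3}M(r+4\delta)\big)^{\kappa/\beta}.
\end{equation}
Define $n>0$ by $(n+3)\kappa/\beta=n$, and let
\[ M_*=\sup_{0<r<r_1}(r_1-r)^nM(r)\le M(r_1)<\infty. \]
Given $r<r_1$, take $\delta=(r_1-r)/8$. Then $M(r+4\delta)\le(4\delta)^{-n}M_*$, and \eqref{e:sublinear} gives $M(r)\lesssim\delta^{-n}M_*^{\kappa/\beta}$. Hence $M_*\lesssim M_*^{\kappa/\beta}$, so $M_*\lesssim1$. This proves \eqref{e:goal}.

If $\beta$ is an integer, then $2s+\alpha/2$ is not. The hypotheses remain true for the exponents $\gamma/2$ and $\alpha/2$, with comparable constants. The previous case therefore gives \eqref{e:goal} for some $\kappa\in(2s,\min(2,2s+\alpha/2))$ depending only on $s$ and $\gamma$. The theorem follows in this case too.
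\end{proof}

\end{document}
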